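\documentclass[10pt,letterpaper]{article}

\usepackage{amsmath,amsthm,amssymb}
\usepackage[matrix,arrow]{xy}
\usepackage{tikz}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\theoremstyle{plain}
\newtheorem{itheorem}{Theorem}
\newtheorem{prop}{Proposition}[section]
\newtheorem{lemma}[prop]{Lemma}

\title{The Dehn twist exact sequence\\ from a singular suspension}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\section*{Introduction}

Fix a compact symplectic manifold $(M^{2n},\omega)$, $n\geq 1$, and a primitive
$\theta$ of $\omega$ for which the boundary is convex and of contact type. Exact
Lagrangian submanifolds of $M$ will be closed and disjoint from $\partial M$.
Their Floer cohomology will be ungraded, with coefficients in $\Z/2$. This paper
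gives a short proof of Seidel's exact sequence \cite[Theorem 1]{seidel03}.

\begin{itheorem}[Seidel]\label{th:main}
Let $\tau_L$ be the Dehn twist determined by an exact Lagrangian sphere
$L\subset M$ and a diffeomorphism $f:S^n\to L$. Then any exact Lagrangian
submanifolds $L_0,L_1\subset M$ give rise to an exact triangle
\[
\xymatrix@C=-3em{
 {HF(\tau_L(L_0),L_1)} \ar[rr] && {HF(L_0,L_1)} \ar[dl] \\
 & {HF(L,L_1)\otimes HF(L_0,L).} \ar[ul]
}
\]
\end{itheorem}

Seidel constructs two of the maps by counting pseudo-holomorphic sections. His
proof of exactness involves gluing theorems, a vanishing theorem for Lefschetz
fibrations, and a computation of low energy terms; the method was extended in
\cite{oh,ww}. Biran and Cornea \cite{bc-lefschetz} gave a proof by Lagrangian
cobordism in a Lefschetz fibration. Abouzaid and Smith \cite{as}, adapting work
of Abouzaid and Ganatra, gave one using the Fukaya category of such a fibration.

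The simplest earlier proof that we know, and the closest to ours, is due to Mak
and Wu \cite{mw}. They write the three groups as the Floer cohomologies of
$L_0\times L_1$ with three Lagrangian submanifolds of $M^-\times M$: the graph of
the twist, the diagonal, and $L\times L$. They then take four steps. They develop
Lagrangian surgery along clean intersections. They show that the surgery of the
diagonal and $L\times L$ is Hamiltonian isotopic to the graph. They build a
cobordism from half of a surgery handle of one dimension more. Finally, they
apply the Floer theory of cobordisms of Biran and Cornea \cite{bc}.

We keep their idea of a Lagrangian submanifold of $M^-\times M\times\C$ with
three ends. The new point is that no surgery is needed to obtain one. The Dehn
twist is joined to the identity by a path $\phi_t$ of symplectic maps which is
undefined only along $L$, and only at the time $t=0$. Near the singularity,
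$\phi_t$ moves a covector $p\in T^*_xS^n$ along its geodesic through the angle
\[
\arg(t+i|p|).
\]
Form the ordinary Lagrangian suspension of this path. The Hamiltonian has a
logarithmic pole, so the singularity is sent to infinity, and the missing third
end appears there by itself. Indeed, the base point of $\phi_t(x,p)$ is the
direction of the vector $tx+p\in\R^{n+1}$, which can be arbitrary however small
that vector is. Hence the new end is asymptotic to $L\times L$ times a ray, and
one cutoff makes it equal to that. This calculation replaces the first three
steps above. In place of the fourth we use one area estimate and the action
filtration. Some comments are in order.

(i) The only theory that we quote is the definition and Hamiltonian invariance of
Floer cohomology for a pair of exact Lagrangian submanifolds; see (F1) and (F2)
in Section \ref{sec:floer}. We use no result about Dehn twists, surgery or
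cobordisms, no product structures, and no index computation.

(ii) The argument is the same for all $n$, all $f$, and all choices in the
definition of $\tau_L$. Nothing is assumed about $c_1(M)$ or orientations.

(iii) Seidel's proof also shows that one of the arrows is a pair-of-pants
product. That is not part of the statement of Theorem \ref{th:main}. Our arrows
come from a short exact sequence of Floer complexes, and we do not compare them
with his.

(iv) Lagrangian suspension is classical \cite{alp}. The device of moving a plane
curve across the ends of a cobordism, while controlling strips by the open
mapping theorem, comes from \cite{bc}. An action filtration is used to obtain
surgery triangles in \cite{gps}. We expect our Lagrangian submanifold to be a
version of the Mak--Wu cobordism, but have no need to prove this.

Section \ref{ch:one} is elementary geometry and constructs the suspension.
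Section \ref{ch:two} contains three lemmas about pseudo-holomorphic strips. In
Section \ref{ch:three} we compute a single Floer cohomology group in two ways,
and the theorem follows.

\numberwithin{equation}{section}

\section{From the twist to the identity}\label{ch:one}

\subsection{Rotation by a variable angle}\label{sec:rotation}

Write
$T^*S^n=\{(x,p)\in\R^{n+1}\times\R^{n+1} : |x|=1,\ \ip{x}{p}=0\}$, with the
one-form $\ip{p}{dx}$. Put $r=|p|$ and $T(\lambda)=\{r\leq\lambda\}$. For $r>0$
the normalized geodesic flow is $\sigma_a(x,p)=(y,q)$, where
\begin{equation}\label{eq:flow}
y=(\cos a)\,x+\frac{\sin a}{r}\,p,\qquad q=(\cos a)\,p-(r\sin a)\,x.
\end{equation}
If $a$ is treated as a further variable, differentiation gives
\begin{equation}\label{eq:rda}
\ip{q}{dy}-\ip{p}{dx}=r\,da.
\end{equation}

Call a function $k$ of $r$, and possibly of a parameter $t$, \emph{even} if it is
a smooth function of $r^2$ and $t$. In that case the coefficients in
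\eqref{eq:flow} are even for $a=\partial_rk$. Hence $\sigma_{\partial_rk}$
extends over the zero-section, smoothly in all variables. The same holds if
$k-\pi r$ is even, because $\sigma_\pi(x,p)=(-x,-p)$. In both cases
$\partial_tk$ and $r\partial_rk-k$ are even.

To define the Dehn twist, extend $f$ to a symplectic embedding of some
$T(\lambda)$ into the interior of $M$, and regard $T(\lambda)$ as a subset of
$M$. Choose a smooth function $R(r)$ with support in $r<\lambda$, such that
$R-\pi r$ is even near $r=0$. Then $\tau_L$ is $\sigma_{R'(r)}$ on $T(\lambda)$
and the identity elsewhere. (This is the definition in
\cite[Section 1.2]{seidel03}, with $R$ multiplied by $2\pi$.) Since $L$ is exact,
we can arrange that $\theta=\ip{p}{dx}$ on $T(\lambda)$ by adding to $\theta$ the
differential of a function supported near $T(\lambda)$. Floer cohomology is
unaffected.

Let $Y=M^-\times M\times\C$, with points $(z_0,z_1,w)$, $w=t+is$, and with the
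forms
\[
\Theta=(-\theta)\oplus\theta\oplus(-s\,dt),\qquad \Omega=d\Theta.
\]
Write $\Gamma_\phi=\{(z,\phi(z))\}\subset M^-\times M$ for the graph of a map
$\phi$. The rest of Section \ref{ch:one} proves the following statement.

\begin{prop}\label{th:v}
There are a properly embedded Lagrangian submanifold $V\subset Y$ and a function
$K_V$ with $dK_V=\Theta|V$, which have these properties.
\begin{enumerate}
\item[\rm(i)] For some $b>0$, the part of $V$ over $\{|w|>b\}$ consists of the
three ends
\[
\Gamma_{\tau_L}\times(-\infty,-b),\qquad
\Gamma_{\id}\times(b,\infty),\qquad
(L\times L)\times i(b,\infty).
\]
\item[\rm(ii)] Where $z_0$ or $z_1$ lies outside $T(\lambda)$, $V$ coincides with
$\Gamma_{\id}\times\R$.
\end{enumerate}
\end{prop}

Since $s\,dt$ vanishes on the axes, $K_V$ is then independent of $w$ on each end.

\subsection{A path with one singular time}

On the half-plane $r\geq0$ with the origin removed, write $t+ir=\rho e^{i\psi}$,
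$0\leq\psi\leq\pi$. Set
\begin{equation}\label{eq:h0}
h_0=r\psi-t\log\rho+t,\qquad\text{so that}\qquad
dh_0=\psi\,dr-\log\rho\,dt.
\end{equation}
Near the positive $t$-axis $\psi=\arctan(r/t)$, so $h_0$ is even there. Near the
negative $t$-axis $\psi=\pi+\arctan(r/t)$, so $h_0-\pi r$ is even there.

Fix $0<\epsilon<\lambda/3$. Take a cutoff function $\chi_1(\rho)$ equal to $1$
for $\rho\leq2\epsilon$ and to $0$ for $\rho\geq3\epsilon$. Take another one,
$\chi_2(t)$, equal to $1$ for $t\leq-\epsilon$ and to $0$ for $t\geq\epsilon$.
Put
\[
h=\chi_1h_0+(1-\chi_1)\chi_2R.
\]
The coefficient of $R$ is $0$ near the positive $t$-axis and $1-\chi_1$ near the
negative one. Thus $h$, respectively $h-\pi r$, is still even near these
half-axes. Moreover, $h=0$ for $r$ near $\lambda$.

On $P=(M\times\R)\setminus(L\times\{0\})$ define
\[
\phi_t(z)=\sigma_{\partial_rh}(z),\qquad s(z,t)=\partial_th,\qquad
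K(z,t)=r\partial_rh-h
\]
if $z\in T(\lambda)$, and $\phi_t(z)=z$, $s=K=0$ otherwise. By Section
\ref{sec:rotation}, all three are smooth on $P$. The suspension is the graph
\[
V'=\{(z,\,\phi_t(z),\,t+is(z,t)) : (z,t)\in P\}\subset Y.
\]
It has half the dimension of $Y$, and \eqref{eq:rda} gives
\[
\Theta|V'=r\,d(\partial_rh)-\partial_th\,dt=dK.
\]
So $V'$ is an exact Lagrangian submanifold, and it has property (ii). For
$t\leq-3\epsilon$ we have $h=R$, hence $\phi_t=\tau_L$ and $s=0$. For
$t\geq3\epsilon$ we have $h=0$, hence $\phi_t=\id$ and $s=0$. These are the first
two ends.

\subsection{The third end}

Consider the punctured neighbourhood $P_0=\{0<\rho<2\epsilon\}\subset P$ of the
singularity, on which $h=h_0$. Write $z=(x,p)$ and $\phi_t(z)=(y,q)$. By
\eqref{eq:h0} the angle of rotation is $\psi$, and $s=-\log\rho$. The first
formula in \eqref{eq:flow} therefore reads
\[
e^{-s}y=tx+p.
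\]
For fixed $x$, the map $(t,p)\mapsto tx+p$ is a linear isometry onto $\R^{n+1}$.
Hence $(x,y,s)$ is a diffeomorphism from $P_0$ to
$S^n\times S^n\times(s_0,\infty)$, where $s_0=-\log(2\epsilon)$. With
$\beta(s)=e^{-s}$, the remaining quantities on this part of $V'$ are
\begin{equation}\label{eq:end}
\begin{aligned}
p&=\beta\,(y-\ip{x}{y}x), &\qquad t&=-\beta'\ip{x}{y},\\
q&=\beta\,(\ip{x}{y}y-x), & K&=-\beta\ip{x}{y}-st.
\end{aligned}
\end{equation}
Up to signs, this is the graph of the differential of $\beta(s)\ip{x}{y}$. In
particular, for an \emph{arbitrary} function $\beta(s)$, the formulae
\eqref{eq:end} define a graph over $S^n\times S^n\times(s_0,\infty)$ on which
\[
\Theta=-\beta\,d\ip{x}{y}-s\,dt=dK.
\]

Now replace $e^{-s}$ by a function $\beta$ which agrees with it on $(s_0,s_0+1]$,
vanishes for large $s$, and satisfies $|\beta|,|\beta'|<2\epsilon$ on
$(s_0,\infty)$. On the new graph, $|q|=|p|$ and
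\[
t^2+|p|^2=(\beta')^2\ip{x}{y}^2+\beta^2(1-\ip{x}{y}^2)<4\epsilon^2.
\]
So it lies in $T(\lambda)\times T(\lambda)\times\C$, and is disjoint from the
part of $V'$ over $P\setminus P_0$. Let $V$ be the union of that part and the new
graph, and $K_V$ the resulting function. For large $s$, \eqref{eq:end} says that
$p=q=0$ and $t=0$, which is the third end. The complement of the three ends in
$V$ is compact. This proves Proposition \ref{th:v}. \qed

\section{Pseudo-holomorphic strips}\label{ch:two}

After small Hamiltonian perturbations of $L_0$ and $L_1$, the four pairs
appearing in Theorem \ref{th:main} are transverse. Equivalently, $L_0\times L_1$
is transverse to $\Gamma_{\tau_L}$, $\Gamma_{\id}$ and $L\times L$. We assume
this from now on.

\subsection{Floer cohomology in the product}\label{sec:floer}

Take a Liouville collar $C=[1-\delta,1]\times\partial M\subset M$ disjoint from
$L_0$, $L_1$ and $T(\lambda)$, with first coordinate $\ell$. Fix a compatible
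almost complex structure $I_C$ on it with $\theta\circ I_C=d\ell$. Floer
complexes in $M$ will be formed using families $I=(I_\eta)_{0\leq\eta\leq1}$ of
compatible almost complex structures equal to $I_C$ on $C$.

Let $b'>b$, and let $\gamma\subset\C$ be a properly embedded copy of $\R$ which
agrees with the line $t+s=0$ for $|w|\geq b'$. The Lagrangian submanifold
\[
N=L_0\times L_1\times\gamma\subset Y
\]
is exact, say $\Theta|N=dK_N$. Suppose that it is transverse to $V$. The
intersection points lie in the relatively compact open set
\[
Y_0=(M\setminus C)\times(M\setminus C)\times\{|w|<b'\}.
\]
Call a family $J=(J_\eta)_{0\leq\eta\leq1}$ of $\Omega$-compatible almost complex
structures on $Y$ \emph{admissible} if the projections $z_0$, $z_1$, $w$ are
holomorphic over $(C,-I_C)$, $(C,I_C)$, $(\{|w|\geq b'\},i)$ respectively. These
conditions prescribe direct summands of $J$, so admissible families form a
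contractible space. A \emph{strip} is a map $u:\R\times[0,1]\to Y$ with
\[
\partial_\eta u=J_\eta\,\partial_\xi u,\qquad u(\xi,0)\in V,\qquad u(\xi,1)\in N,
\]
which converges to points $u(\pm\infty)\in V\cap N$ as $\xi\to\pm\infty$. The
action of an intersection point is $A=K_N-K_V$, and Stokes' theorem gives
\begin{equation}\label{eq:energy}
0\leq\int u^*\Omega=A(u(-\infty))-A(u(+\infty)).
\end{equation}

\begin{lemma}\label{th:convex}
For admissible $J$, every strip lies in the closure of $Y_0$.
\end{lemma}

\begin{proof}
This is the usual convexity argument. Take a smooth convex function $m$ which is
zero on $(-\infty,0]$ and positive on $(0,\infty)$. Extend $m(\ell-1+\delta)$ by
zero to a function $F_M$ on $M$, and put
\[
F=F_M(z_0)+F_M(z_1)+m(|w|^2-b'^2).
\]
The composition of each summand with a strip $u$ is subharmonic. The one-form
$\nu=-dF\circ J_\eta$ is independent of $\eta$, namely
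\[
\nu=(-m'\theta)\oplus m'\theta\oplus 2m'(t\,ds-s\,dt),
\]
where each $m'$ has the same argument as the corresponding $m$. The first two
terms vanish on $N$, and cancel on $V$ by Proposition \ref{th:v}(ii). The third
vanishes on both $N$ and $V$, since they project to radial rays where
$|w|\geq b'$. As $F\circ u$ has compact support, Stokes' theorem gives
$\int\Delta(F\circ u)=\int d(u^*\nu)=0$. Thus $F\circ u$ is harmonic with compact
support, and so it vanishes.
\end{proof}

The same proof applies to continuation equations whose Hamiltonian terms are
supported in $Y_0$. Exactness excludes bubbling. The standard theory of
\cite{floer,fhs}, as presented in \cite[Section 5]{ks} or
\cite[Sections 8 and 9]{seidel08}, therefore applies to $(V,N)$. We need the
following two facts from it. A strip is called regular if its linearized operator
is onto.

\begin{itemize}
\item[(F1)] Let $U\subset Y_0$ be open. Any admissible $J$ can be perturbed
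within $U$ so that all strips meeting $U$ are regular.

\item[(F2)] Suppose that all strips are regular. Let $CF(V,N)$ be the
$\Z/2$-vector space with basis $V\cap N$. Counting the nonconstant strips which
are isolated up to translation, with input $u(+\infty)$ and output $u(-\infty)$,
defines a differential on it. Up to isomorphism, the cohomology $HF(V,N)$ is
independent of $J$, and of Hamiltonian isotopies of $N$ compactly supported in
$Y_0$.
\end{itemize}

These conventions agree with those of \cite{seidel03}. By \eqref{eq:energy}, the
differential does not decrease the action.

\subsection{Strips in a fibre}\label{sec:fibre}

Let $a\in\C$ be a point where $\gamma$ crosses the projection of one of the three
ends, and let $Q\subset M^-\times M$ be the fibre of that end. Write
$CF_a\subset CF(V,N)$ for the span of the intersection points over $a$. Suppose
that $D\subset\{b<|w|<b'\}$ is a closed disc centred at $a$ which meets each of
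$w(V)$ and $\gamma$ in a diameter. The two diameters cut the interior of $D$ into
four open sectors. We say that $J$ is \emph{split over $D$} if
\[
J_\eta=(-I^0_\eta)\oplus I^1_\eta\oplus i\qquad\text{on } M^-\times M\times D,
\]
for two families $I^0,I^1$ on $M$.

\begin{lemma}\label{th:confine}
Let $J$ be split over $D$. Suppose that the area of each sector exceeds all
differences of actions between intersection points over $a$. Then every strip $u$
with both limits over $a$ satisfies $w\circ u\equiv a$.
\end{lemma}

\begin{proof}
Put $v=w\circ u$. Let $S$ be the component of
$v^{-1}(\mathrm{int}\,D)\cap(\R\times(0,1))$ which contains the points with
$\xi\gg0$. On $S$ the function $v$ is holomorphic. If it is constant there, then
$S$ is open and closed in $\R\times(0,1)$, and $v\equiv a$.

Otherwise $v(S)$ is open, so it meets one of the sectors, say $\Sigma$. The
boundary and the two limits of the strip are mapped into $w(V)\cup\gamma$, which
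is disjoint from $\Sigma$. Hence a sequence in $S$ whose image converges in
$\Sigma$ has a subsequence converging in $S$. This shows that $v(S)\cap\Sigma$ is
closed in $\Sigma$ as well as open, so $v(S)\supset\Sigma$. Since $J$ is split
over $D$,
\[
\int u^*\Omega\geq\int_Sv^*(dt\wedge ds)\geq\mathrm{area}(\Sigma),
\]
which contradicts \eqref{eq:energy}.
\end{proof}

The next lemma consists of the familiar folding and K\"unneth identifications.

\begin{lemma}\label{th:identify}
One can choose $I^0,I^1$ so that the strips with $w\circ u\equiv a$ are regular,
and so that counting them makes $CF_a$ into the complex
\[
CF(\phi(L_0),L_1)\ \text{ if } Q=\Gamma_\phi,\qquad
CF(L,L_1)\otimes CF(L_0,L)\ \text{ if } Q=L\times L.
\]
\end{lemma}

\begin{proof}
Such a strip has the form $u=(u_0,u_1,a)$, where $(u_0,u_1)$ has boundary on $Q$
and $L_0\times L_1$. Its linearized operator is the direct sum of that of
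$(u_0,u_1)$ and that of a constant strip at a transverse intersection in $\C$.
The second summand is invertible, so we need only consider $(u_0,u_1)$.

If $Q=\Gamma_\phi$, take a regular family $I$ for $(\phi(L_0),L_1)$, and set
$I^0_\eta=\phi^*I_{(1-\eta)/2}$, $I^1_\eta=I_{(1+\eta)/2}$. The formulae
\[
\phi(u_0(\xi,\eta))=v\big(\tfrac{\xi}{2},\tfrac{1-\eta}{2}\big),\qquad
u_1(\xi,\eta)=v\big(\tfrac{\xi}{2},\tfrac{1+\eta}{2}\big)
\]
give a bijection between our strips and the $I$-holomorphic strips $v$ for
$(\phi(L_0),L_1)$. Here $v$ is continuous across its middle line by the boundary
condition $Q$, and then smooth by elliptic regularity. The same formulae identify
the linearized operators $W^{1,p}\to L^p$.

If $Q=L\times L$, take $(I^0_{1-\eta})$ regular for $(L_0,L)$, and $I^1$ regular
for $(L,L_1)$. Then $u_0(\xi,1-\eta)$ and $u_1(\xi,\eta)$ are independent strips
for these two pairs, and the linearized operator is a direct sum of surjective
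ones. A nonconstant pair is isolated up to translation exactly when one member is
constant and the other is isolated up to translation. This gives the tensor
product differential.
\end{proof}

\section{Reading off the sequence}\label{ch:three}

\subsection{Two curves}

On $L_0\times L_1$ use the primitive $K_{L_1}(z_1)-K_{L_0}(z_0)$, where
$dK_{L_k}=\theta|L_k$. Choose $E$ such that
\begin{equation}\label{eq:e}
|K_{L_1}(z_1)-K_{L_0}(z_0)-K_V|\leq E/2
\end{equation}
wherever an end of $V$ meets $L_0\times L_1\times\C$. This is possible because
only finitely many $(z_0,z_1)$ occur, and $K_V$ is independent of $w$ on each
end. Then choose $c>2b$ with $\pi c^2/32>E$.

Take a compactly supported function $g(t)$ with $g'=c$ on $[-2c,2c]$ and
$|g'|\leq c$ everywhere. Set
\[
\gamma_\pm=\{t+s=\pm g'(t)\},\qquad N_\pm=L_0\times L_1\times\gamma_\pm.
\]
For $|t|\leq2c$ these curves are the lines $t+s=\pm c$. For $|t|>2c$ they miss
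both axes and the disc $\{|w|\leq b\}$. Hence $\gamma_-$ meets $w(V)$ only at
$-c$, and $\gamma_+$ meets it only at $c$ and $ic$; see Figure \ref{fig:plane}.
All intersections of $N_\pm$ with $V$ are transverse.

\begin{figure}[ht]
\centering
\begin{tikzpicture}[scale=0.75]
\fill[gray!30] (0,0) circle (0.7);
\draw[very thick] (-4.2,0)--(-0.7,0) (0.7,0)--(4.2,0) (0,0.7)--(0,3.5);
\node[left] at (-4.2,0) {$\Gamma_{\tau_L}$};
\node[right] at (4.2,0) {$\Gamma_{\id}$};
\node[above] at (0,3.5) {$L\times L$};
\draw (-3.6,1.6)--(-0.4,-1.6) node[right] {$\gamma_-$};
\draw (-1.3,3.3)--(3.6,-1.6) node[right] {$\gamma_+$};
\draw[dashed] (-2,0) circle (1);
\draw[dashed] (2,0) circle (1);
\draw[dashed] (0,2) circle (1);
\node[below left] at (-2,0) {$-c$};
\node[above right] at (2,0) {$c$};
\node[above right] at (0,2) {$ic$};
\end{tikzpicture}
\caption{The projection of $V$ lies in the shaded disc and the three
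rays.\label{fig:plane}}
\end{figure}

The closed discs of radius $c/2$ around $-c$, $c$ and $ic$ are disjoint, and are
of the kind considered in Section \ref{sec:fibre} once $b'$ is large. Their
smallest sectors have angle $\pi/4$ and area $\pi c^2/32>E$. By \eqref{eq:e},
each disc satisfies the area hypothesis of Lemma \ref{th:confine}.

The Hamiltonian flow of a multiple of $g(t)$ carries $N_-$ to $N_+$, and moves
only a compact part of $N_-$. Cut off the Hamiltonian outside a small
neighbourhood of the set swept out by that part, and take $b'$ so large that its
support lies in $Y_0$. Then (F2) gives
\begin{equation}\label{eq:invariance}
HF(V,N_-)\cong HF(V,N_+).
\end{equation}

\subsection{Two computations}

For $N_-$, take an admissible $J$ which is split over the disc around $-c$, with
$I^0,I^1$ as in Lemma \ref{th:identify}. All intersection points lie over $-c$,
so by Lemma \ref{th:confine} all strips do. Therefore $J$ is regular, and
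\begin{equation}\label{eq:minus}
HF(V,N_-)\cong HF(\tau_L(L_0),L_1).
\end{equation}

For $N_+$, take an admissible $J$ which is split over each of the discs around
$c$ and $ic$, again as in Lemma \ref{th:identify}. (Let $I^0,I^1$ depend on $w$
between the discs.) A strip with both limits over the same point stays over that
point, and is regular. For any other strip, the boundary curve $w(u(\xi,1))$ runs
along $\gamma_+$ between $c$ and $ic$. That strip must therefore meet
$L_0\times L_1\times\{(1+i)c/2\}$. Apply (F1) to a small neighbourhood of this
set. The perturbation does not change $J$ over the discs, so afterwards all
strips are regular.

On the straight part of $\gamma_+$, the form $-s\,dt$ has the primitive $s^2/2$.
With this normalization and \eqref{eq:e}, the generators of $CF_c$ have action at
most $E/2$. Those of $CF_{ic}$ have action at least $c^2/2-E/2>E/2$. Since the
differential does not decrease the action, $CF_{ic}$ is a subcomplex of
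$CF(V,N_+)$, with quotient $CF_c$. Lemmas \ref{th:confine} and \ref{th:identify}
identify the differentials on both. We obtain a short exact sequence of complexes
\[
0\longrightarrow CF(L,L_1)\otimes CF(L_0,L)\longrightarrow CF(V,N_+)
\longrightarrow CF(L_0,L_1)\longrightarrow0.
\]
By \eqref{eq:invariance} and \eqref{eq:minus}, the middle term has cohomology
$HF(\tau_L(L_0),L_1)$. As $\Z/2$ is a field, the first term has cohomology
$HF(L,L_1)\otimes HF(L_0,L)$. The associated long exact sequence is the triangle
of Theorem \ref{th:main}. \qed

\end{document}
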